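# Testing Gaugino Mass Unification with the Remaining Soft Parameters Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting signatures can reveal the mirage pattern of gaugino masses when all other supersymmetric parameters are held fixed. We construct one that works when those parameters are unknown. In events with two identical neutralino decays, the fraction of the recoil carried by missing momentum is distributed symmetrically about a point set by mass ratios alone. For heavy unified gauginos this point is 5/8. Comparing the counts on its two sides gives a test that is valid at every sample size, for every production mechanism, and after a missing-energy cut. We derive an explicit number of events that guarantees 95% power at 95% confidence. At leading order and with ideal reconstruction, the guarantee reaches non-universality $\alpha=0.1$ for every model with $|M_2|\ge700$ GeV and $|\mu|\ge2|M_2|$, whatever its scalar masses, phases and $\tan\beta$.

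## 1. MOTIVATION

If superpartners are found, one of the first theoretical questions will be whether the gaugino masses unify. Nelson [1], reporting work with Altunkaynak, Grajek, Holmes and Kane [2], posed this question within the mirage family [3]

$$M_1:M_2:M_3=(1+0.66\alpha):(2+0.2\alpha):(6-1.8\alpha),\tag{1}$$

where $\alpha=0$ corresponds to unification. Their optimized lists of event counts detected $\alpha=0.1$ in about 80% of a random sample of models with 10–20 fb$^{-1}$.

That comparison is between two models that agree in every other parameter. The authors presented it as a first step, and set as their goal a test that is independent of the rest of the model. The restriction matters. By (1), a model with $\alpha=0.1$ and $M_3=1000$ GeV has $M_3-M_1=816.8$ GeV and $M_2-M_1=163.9$ GeV. A unified model with $M_3=980.2$ GeV has splittings of 816.8 GeV and 163.4 GeV. A 2% change in one of the fixed parameters thus hides $\alpha$ from the mass gaps that the signatures track. This is one of the degeneracies described in [4]. Total rates can break it, but they depend on the unknown squark masses.

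An alternative is to reconstruct individual masses. This has been simulated for a benchmark with $\alpha=1$ [5]. More general methods use kinks [6] or kinematic boundaries along and across the recoil direction [7,8]. The positions of these features do not depend on the production mechanism. Their populations do, and the attainable precision has been assessed by simulation at chosen points. We know of no test of unification with both its error rate and its power guaranteed over all production mechanisms.

Here we give such a test. Our variable is essentially the recoil ratio used in searches for compressed spectra [9,10]. Jackson, Rogan and Santoni [10] expanded it for small mass splitting, and noted that its fluctuations average to zero if spin correlations and selection effects are absent. We use its exact distribution at any splitting, with spin correlations and a missing-energy cut included. The idea of using isotropic decays to eliminate an unknown boost is also behind the weight-function and energy-peak methods [11].

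## 2. METHOD

We first build a count whose null distribution is known without a model. We then bound its response to a change in the mass ratio and convert that bound into a number of events.

### 2.1. Setting Up the Problem

Consider the inclusive process

$$pp\to\widetilde N_2\widetilde N_2+\text{visible},\qquad \widetilde N_2\to V\widetilde N_1,\tag{2}$$

where both bosons $V$ are $h$, or both are $Z$. The parents may come from any mixture of cascades and direct production. We call everything other than their decay products *upstream*. Our assumptions are:

1. The parents are narrow, and their decays are treated at leading order.
2. The two $\widetilde N_1$ are the only invisible particles.
3. The bosons and the missing momentum are measured exactly, with an efficiency independent of the decay directions.

Arbitrary cuts on upstream objects are allowed. Nothing is assumed about cross sections, parton distributions, radiation or the parents' spin state. Backgrounds and departures from these assumptions are addressed in Section 4.

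Let $M$ and $m$ be the masses of $\widetilde N_2$ and $\widetilde N_1$, and put $r=m/M$. In the parent frame the boson has energy $E_*$, momentum $p_*$ and velocity $v=p_*/E_*$. Define

$$c=1-\frac{E_*}{M}=\frac12\left(1+r^2-\frac{m_V^2}{M^2}\right).\tag{3}$$

Two-body kinematics gives

$$r^2=c^2-v^2(1-c)^2,\qquad \frac{p_*}{M}\le\frac{1-r^2}{2}.\tag{4}$$

Write $K_i$ for the parent momenta and $P_i$ for the boson momenta. The recoil

$$\vec T=\vec K_{1T}+\vec K_{2T}=\vec P_{1T}+\vec P_{2T}+\vec p_T^{\,\rm miss}$$

is measurable and is fixed by the upstream system. Our variable is

$$R=\vec p_T^{\,\rm miss}\cdot\vec T/T^2 .\tag{5}$$

At leading order, CPT invariance implies that a polarized Majorana fermion decays isotropically into a Majorana fermion and a self-conjugate boson, once final spins are summed [12]. CP conservation is not required. The decay matrix in the parent's spin space is therefore proportional to the identity, and any joint spin density matrix of the parents enters only through its trace. Given the upstream system and $K_1,K_2$, which together we call a *configuration*, the two decay directions are independent and isotropic.

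Fix a configuration and a transverse unit vector $\vec e$. We have $P_i=(E_*/M)K_i+p_*\hat n_i$, with $\hat n_i$ an isotropic unit four-vector orthogonal to $K_i$. The part of $(0,\vec e\,)$ orthogonal to $K_i$ has length $[1+(\vec K_i\cdot\vec e\,)^2/M^2]^{1/2}$. Hence

$$\vec P_i\cdot\vec e=\frac{E_*}{M}\vec K_i\cdot\vec e+\frac{p_*}{M}\sqrt{M^2+(\vec K_i\cdot\vec e\,)^2}\;U_i,\tag{6}$$

where $U_1,U_2$ are independent and uniform on $[-1,1]$. Taking $\vec e=\vec T/T$ and summing over $i$ gives

$$R=c-\omega_1U_1-\omega_2U_2,\qquad \omega_i=\frac{p_*\sqrt{M^2+(\vec K_i\cdot\vec e\,)^2}}{MT}.\tag{7}$$

In every configuration, the density of $R$ is a symmetric trapezoid centered on the same point $c$. Production affects only the widths. We label the parents so that $\omega_1\ge\omega_2$.

### 2.2. Distinguishability

Choose a trial center $c_0\ge1/2$. A cut $p_T^{\rm miss}>k$ removes events near $R=0$ and would bias a comparison of the two sides. We therefore also remove the mirror image of that region, as in the symmetric trimming used in econometrics [13]. Require $T\ge T_{\min}\ge2k$, and veto an event if

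$$|R|\le k/T\quad\text{or}\quad|R-2c_0|\le k/T.\tag{8}$$

Every retained event passes the missing-energy cut. Of $n$ retained events, let $N_+$ have $R>c_0$. Then $N_+$ is binomial, with a success probability that we write as $(1+A)/2$.

Put $d=c-c_0$. We will show that, for every distribution of configurations,

$$A=0\ \text{ if } d=0,\qquad A\le0\ \text{ if } d<0,\tag{9}$$

and that for $d>0$ and $k\le p_*/2$,

$$A\ \ge\ \left(1-\frac{k}{p_*}\right)\frac{d}{d+\zeta p_*/M},\qquad \zeta=\left\langle\max_i\frac{\sqrt{M^2+(\vec K_i\cdot\vec e\,)^2}}{T}\right\rangle .\tag{10}$$

The average is over configurations that pass the upstream cuts.

Fix a configuration, set $X=R-c$, and take $d\ge0$. By the symmetry of $X$, for $h\ge0$,

$$\Pr(R-c_0>h)-\Pr(R-c_0<-h)=\Pr(|X-h|<d)\equiv G(h).$$

The veto removes the events with $h_-\le|R-c_0|\le h_+$, where $h_\pm=c_0\pm k/T\ge0$. The probability of being retained above $c_0$, minus that of being retained below, is thus

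$$D=G(0)-G(h_-)+G(h_+).\tag{11}$$

Since the trapezoid is symmetric and unimodal, $G(0)\ge G(h_-)$, so $D\ge0$. Reflecting $X$ shows that $D$ is odd in $d$. The asymmetry $A$ is $\langle D\rangle$ divided by the retention probability. This proves (9), and shows that $A\ge\langle D\rangle$ when $d>0$.

Now let $u=d/\omega_1$ and $\kappa=k/p_*$. Averaging over $U_2$ last gives

$$G(h)=\frac1{2\omega_2}\int_{h-\omega_2}^{h+\omega_2}g(t)\,dt,\qquad g(t)=\Pr(|\omega_1U_1-t|<d).$$

Because $0\le g\le\min(1,u)$, we have $|G'|\le\min(1,u)/(2\omega_2)$. Equation (7) gives $T\omega_2\ge p_*$, and therefore

$$G(h_-)-G(h_+)\le\kappa\min(1,u).\tag{12}$$

The function $g$ is non-increasing in $|t|$, so $G(0)$ is smallest when $\omega_2=\omega_1$. The density of $X$ is then triangular, which gives

$$G(0)\ge1-(1-u/2)_+^2,\tag{13}$$

where $x_+=\max(x,0)$.

Together, (11)–(13) imply $D\ge(1-\kappa)u/(1+u)$ provided that

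$$\frac1{1+u}-\left(1-\frac u2\right)_+^2\ \ge\ \kappa\left[\min(1,u)-\frac u{1+u}\right].$$

The bracket is non-negative, so it suffices to check $\kappa=1/2$. For $u\le1$ the inequality reduces to $1/(1+u)\ge1/2$. For $u\ge1$ it reduces to $(1+u)(1-u/2)_+^2\le1/2$, whose left side equals $1/2$ at $u=1$ and is non-increasing afterwards. Hence

$$D\ge(1-\kappa)\frac{d}{d+\omega_1}.$$

The right side is convex in $\omega_1$, and $\langle\omega_1\rangle=\zeta p_*/M$. Jensen's inequality completes the proof of (10). The bound is attained to first order in $d$ when $k=0$ and $\omega_1$ is constant.

### 2.3. Optimization

We declare an excess when

$$N_+\ \ge\ n/2+0.88\sqrt n+1.\tag{14}$$

No Gaussian approximation is needed to assess this rule. Let $B$ be binomial with parameters $(n,p)$, let $\Phi$ be the standard normal distribution function, and put

$$H(x,p)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}.$$

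The inequality of [14] states that, for integers $1\le j<n$,

$$\Pr(B\le j-1)\le\Phi\!\left(\operatorname{sgn}(j/n-p)\sqrt{2nH(j/n,p)}\right)\le\Pr(B\le j).\tag{15}$$

We combine it with Pinsker's inequality, $H(x,p)\ge2(x-p)^2$.

Let $j_0$ be the smallest integer satisfying (14). If $A\le0$, the right inequality at $j=j_0-1$ bounds the probability of an excess by $1-\Phi(1.76)<4\%$. (For $j_0>n$ an excess is impossible.)

If $A>0$, use the left inequality at $j=j_0<n/2+0.88\sqrt n+2$. It bounds the probability of missing the excess by $\Phi(-1.645)<5\%$ whenever $nA\ge3.405\sqrt n+4$. Solving for $\sqrt n$ and using $(x+y)^2\le2x^2+2y^2$, we find that it is sufficient to have

$$n\ \ge\ N_{\min}(A)=\frac{11.6}{A^2}+\frac8A .\tag{16}$$

By (10), production enters this guarantee only through $\zeta$, which can be reduced by cutting on the recoil. If $T\ge2M$ and both parents have $\vec K_i\cdot\vec e\ge0$, then $\zeta\le\sqrt5/2$. Equal sharing of $T=2M$ gives $\zeta=1/\sqrt2$.

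There is also a bound for every model. The system recoiling against either parent has mass at least $M$, so the parent's energy is at most half the collider energy $\sqrt s$. Therefore

$$\zeta\le\frac{\sqrt s}{2T_{\min}}.\tag{17}$$

The test itself never uses the value of $\zeta$. A poor choice of upstream cuts can cost sensitivity, but cannot invalidate the confidence level.

## 3. MASS SCALE, MIXING AND SIGNATURE SELECTION

It remains to choose $c_0$. For very heavy unified gauginos without mixing, (3) gives $c=5/8$. At finite mass, $c$ also depends on the unknown scale $M$, and mixing moves $r$ away from $|M_1/M_2|$. We bound these effects in turn.

**The mass scale.** Set aside $n'\ge5$ events with $p_T^{\rm miss}>k$, disjoint from those to be counted. Let $\vec e_\perp$ be the transverse direction perpendicular to $\vec T$, and define

$$\vec P_i\cdot\vec e_\perp=m_V\sinh y_i,\qquad Y=|y_1+y_2|/2.$$

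The quantity $2m_V\cosh Y$ is the variable $M_{CT\perp}$ of Matchev and Park [7], whose endpoint lies at $Y=a$, where $\tanh a=v$. We need a bound on the population near that endpoint that holds for any production mechanism.

Write $\vec K_1\cdot\vec e_\perp=-\vec K_2\cdot\vec e_\perp=M\sinh\rho$. By (6), the $y_i$ are independent and lie within $a$ of $\pm\rho$, with densities $\cosh y_i/(2\cosh\rho\sinh a)$. Convolving these gives the density of $t=2(a-Y)$ on $[0,2a]$:

$$\frac{t\cosh(2a-t)+\cosh2\rho\,\sinh t}{4\cosh^2\!\rho\,\sinh^2\!a}.$$

For $0\le\tau\le2a$,

$$\int_0^\tau t\cosh(2a-t)\,dt=\cosh(2a-\tau)(\cosh\tau-1)+\sinh(2a-\tau)(\sinh\tau-\tau),$$

which is at least $\cosh\tau-1$. With this bound the dependence on $\rho$ cancels, leaving

$$\Pr(Y>a-x)\ge\frac{\sinh^2x}{\sinh^2a},\qquad0\le x\le a.\tag{18}$$

Let $\widehat Y$ be the larger of $\operatorname{arsinh}(k/2m_V)$ and the largest observed $Y$. Define

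$$\epsilon=\sqrt{\frac{\ln100}{n'}},\qquad v_+=\min\left\{1,\ \frac{\sinh\widehat Y}{\cosh\widehat Y-\epsilon}\right\}.\tag{19}$$

Then $v\le v_+$ with probability at least 99%. To see this, choose $x$ with $\sinh x=\epsilon\sinh a$. If $\operatorname{arsinh}(k/2m_V)\ge a-x$, then $\widehat Y\ge a-x$ automatically. Otherwise every event with $Y>a-x$ passes the missing-energy cut, because

$$p_T^{\rm miss}\ge m_V|\sinh y_1+\sinh y_2|\ge2m_V\sinh Y.$$

The cut can then only increase the probability in (18), so $\Pr(\widehat Y<a-x)\le(1-\epsilon^2)^{n'}\le0.01$. Finally, $\widehat Y\ge a-x$ means $\sinh(a-\widehat Y)\le\epsilon\sinh a$, which rearranges to $v\le v_+$.

The limit is also close to $v$. For $k\le2p_*$ we have $\widehat Y\le a$. The function $\sinh y-v_+\cosh y$ is increasing and is at least $-\epsilon$ at $\widehat Y$. Evaluating it at $a$ gives

$$v_+-v\le\epsilon/\cosh a=\epsilon\,m_V/E_*.\tag{20}$$

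To test the hypothesis $r\le r_0$, with $1/2\le r_0<1$, we choose $c_0$ by

$$F(c_0)=r_0^2,\qquad F(x)=x^2-v_+^2(1-x)^2.\tag{21}$$

On $[0,1]$ the function $F$ increases with slope at most 2, and the solution satisfies $c_0\ge r_0$. If $r\le r_0$ and $v\le v_+$, then (4) gives $F(c)\le r_0^2$, so $d\le0$. In general, (4) and (20) give $F(c)\ge r^2-2\epsilon m_VE_*/M^2$. Hence

$$d\ \ge\ d_{\min}=\frac{r^2-r_0^2}{2}-\epsilon\,\frac{m_VE_*}{M^2}\tag{22}$$

whenever the right side is positive.

**Mixing.** We use the tree-level neutralino mass matrix $\mathcal M$ with arbitrary phases and $\tan\beta$. From here on $M_1<M_2<\mu$ denote moduli. Let $w_1=M_Z\sin\theta_W$ and $w_2=M_W$, and suppose that

$$\theta=\frac{M_W^2}{(M_2-M_1)(\mu-M_1)}<1.$$

Then, for $j=1,2$,

$$M_j-\delta_j^-\le m_{\widetilde N_j}\le M_j+\delta_j^+,\qquad\delta_j^\pm=\frac{w_j^2}{(1-\theta)(\mu\pm M_j)}.\tag{23}$$

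This turns the familiar second-order mass shifts into strict bounds. Related inequalities for general Hermitian matrices appear in [15].

To prove (23), consider

$$\mathcal H=\begin{pmatrix}0&\mathcal M\\ \mathcal M^\dagger&0\end{pmatrix},$$

whose eight eigenvalues are $\pm m_{\widetilde N_j}$. Its bino, wino and higgsino diagonal blocks have eigenspaces $B_\pm$, $W_\pm$ and $H_\pm$. These have dimensions 1, 1 and 2, and eigenvalues $\pm M_1$, $\pm M_2$ and $\pm\mu$. The only other blocks join the higgsinos to the bino and the wino, with norms $w_1$ and $w_2$.

For a vector whose three components have norms $x_1,x_2,x_3$, the off-diagonal part of the quadratic form is at most $2(w_1x_1+w_2x_2)x_3$ in modulus. Completing squares, this is at most $\sum_ib_ix_i^2$ for any positive $b_i$ with

$$w_1^2/b_1+w_2^2/b_2\le b_3.\tag{24}$$

Let $\lambda$ be one of the four bounds in (23). We take the form $\mathcal H-\lambda$ for a lower bound and $\lambda-\mathcal H$ for an upper bound. On the subspace given in Table 1, its diagonal part is at least $\sum_ib_ix_i^2$.

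**Table 1.** Subspaces used to prove (23). In the second row the bino term of (24) is absent.

| $\lambda$ | Subspace | Dimension | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|
| $M_1-\delta_1^-$ | $B_+,W_+,H_+$ | 4 | $\delta_1^-$ | $M_2-M_1$ | $\mu-M_1$ |
| $M_2-\delta_2^-$ | $W_+,H_+$ | 3 | – | $\delta_2^-$ | $\mu-M_2$ |
| $M_1+\delta_1^+$ | $B_\pm,W_-,H_-$ | 5 | $\delta_1^+$ | $M_2+M_1$ | $\mu+M_1$ |
| $M_2+\delta_2^+$ | $B_\pm,W_\pm,H_-$ | 6 | $M_2-M_1$ | $\delta_2^+$ | $\mu+M_2$ |

In each row, the term of (24) containing $\delta$ equals $(1-\theta)b_3$. The other term is at most $\theta b_3$, since $w_1<w_2$. The form is therefore non-negative on the subspace. The min–max principle now gives (23), because $m_{\widetilde N_1}$ and $m_{\widetilde N_2}$ are the fifth and sixth eigenvalues of $\mathcal H$ in increasing order.

## 4. RESULTS

The complete test has three steps. Compute $c_0$ from $n'$ events using (19) and (21). Apply the veto (8) to the remaining events. Reject $r\le r_0$ if (14) holds. Under the assumptions of Section 2.1, we have proved two statements for every production mechanism.

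**Confidence.** *If $r\le r_0$, the probability of rejection is at most 5%, for every $n$, every mass scale and every cut $k$.* The scale estimate contributes at most 1% and the count at most 4%.

**Power.** *If $k\le p_*/2$ and $d_{\min}>0$ in (22), the probability of rejection is at least 95% once $n\ge N_{\min}(A_{\min})$, where*

$$A_{\min}=\left(1-\frac k{p_*}\right)\frac{d_{\min}}{d_{\min}+\zeta(1-r^2)/2}.\tag{25}$$

This follows from (4), (10), (16) and (22).

Equation (23) converts these into statements about $\alpha$. Consider the region

$$M_2\ge700\ {\rm GeV},\qquad\mu\ge2M_2.\tag{26}$$

For unified masses, the first condition corresponds roughly to the simplified-model gluino limits of about 2.2 TeV [16]. At fixed $\alpha$, the ratios $\delta_j^\pm/M_2$ decrease with both $M_2$ and $\mu/M_2$, so the corner of (26) is the worst case.

With $M_W=80.4$ GeV and $M_Z=91.2$ GeV, every unified model in the region satisfies

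$$r\le\frac{350+1.08}{700-9.41}<0.5084\equiv r_0.$$

Every mirage model in the region has $r\ge r_-$, where $r_-=(M_1-\delta_1^-)/(M_2+\delta_2^+)$ is evaluated at the corner. For the values of $\alpha$ in Table 2 we also have $M\ge690$ GeV and $m_VE_*/M^2\le0.07$. We choose $n'$ so that $0.07\,\epsilon\le(r_-^2-r_0^2)/8$, which ensures $d_{\min}\ge\frac38(r_-^2-r_0^2)$.

**Table 2.** Event counts sufficient to reject unification at 95% confidence with 95% probability, for $\zeta\le1$ and $k=0$. The middle four columns hold throughout (26). The last column is the heavy limit, in which mixing and $m_V/M$ vanish, $c_0=5/8$ and $A_{\min}=(4r^2-1)/3$.

| $\alpha$ | $r_-$ | $n'$ | $A_{\min}$ | $N_{\min}$ | $N_{\min}$, heavy limit |
|---|---|---|---|---|---|
| 0.1 | 0.5227 | 6700 | 0.0149 | 53000 | 8300 |
| 0.2 | 0.5497 | 760 | 0.0448 | 6000 | 2100 |
| 0.3 | 0.5762 | 270 | 0.0762 | 2200 | 910 |
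| 0.5 | 0.6276 | 80 | 0.143 | 630 | 330 |
| 1.0 | 0.7479 | 16 | 0.338 | 130 | 83 |

For general $\zeta$ and $k\le p_*/2$, it suffices to multiply $N_{\min}$ by

$$\frac{\max(1,\zeta^2)}{(1-k/p_*)^2}.$$

By (17) this factor has a bound independent of the model. A single finite event count therefore separates every model in (26) with $\alpha=0.1$ from all unified models in (26) at once. The competing models need not share a gluino mass, a scalar spectrum, trilinear couplings, phases or $\tan\beta$.

Four qualifications delimit this result.

*Backgrounds and acceptance.* Suppose that backgrounds, neutrinos, resolution and acceptance together change the probability of $R>c_0$ by at most $\xi$. Set $v_+=1$, which is always a valid limit and needs no endpoint. The last term of (22) is then replaced by $m_V^2/2M^2$. Add $n\xi$ to the threshold (14). The argument of Section 2.3 gives the same confidence level, and the same power with $A_{\min}-4\xi$ in place of $A_{\min}$, provided this is positive. Reaching $\alpha=0.1$ thus requires control below the percent level, while $\alpha=1$ tolerates several percent. We have not estimated $\xi$ for a real detector.

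*Radiative corrections.* The confidence and power statements concern the physical mass ratio $r$. Table 2 also uses (1) and tree-level masses. Corrections to these relations can reach a few percent and depend logarithmically on the scalar masses. Their range must be included in $r_0$ and $r_-$ in an application. Near unification, a 1% shift in $r$ corresponds to $\Delta\alpha\simeq0.018$.

*Light higgsinos.* Some lower bound on $\mu$ is necessary for this signature. If $M_1<\mu<M_2$, the parent is mostly higgsino and $r$ measures approximately $M_1/\mu$.

*Luminosity.* Table 2 counts selected events of type (2), whose rate is model dependent. We do not claim a lower luminosity than [1], which treated much lighter spectra with a detector simulation. Given present mass limits, samples of this size would probably require a collider of higher energy than the LHC.

## 5. CONCLUSIONS

The program begun in [1,2] sought a test of gaugino mass unification that does not rely on knowing the rest of the model. We have given one, at leading order, for spectra with heavy higgsinos. Exact knowledge of the sixteen other parameters is replaced by two inequalities, and the asymptotic chi-square criterion by a test valid at any sample size. The success fraction in a random scan is replaced by a power bound that holds at every point of the stated region.

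The construction works because production changes the width of the recoil distribution but cannot move its center. The mirror veto preserves this property under a missing-energy cut, and the component perpendicular to the recoil supplies the mass scale from the same class of events. The mirage form (1) enters only in translating $r$ into $\alpha$, so the test applies equally to any other departure from unification that raises $|M_1/M_2|$. The main open tasks are a detector-level estimate of $\xi$ and an extension to chargino decays, which are more frequent but need not be isotropic.

## REFERENCES

1. B. D. Nelson, arXiv:0910.2219.
2. B. Altunkaynak, P. Grajek, M. Holmes, G. Kane and B. D. Nelson, arXiv:0901.1145.
3. K. Choi and H. P. Nilles, arXiv:hep-ph/0702146.
4. N. Arkani-Hamed, G. L. Kane, J. Thaler and L.-T. Wang, arXiv:hep-ph/0512190.
5. W. S. Cho, Y. G. Kim, K. Y. Lee, C. B. Park and Y. Shimizu, arXiv:hep-ph/0703163.
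6. W. S. Cho, K. Choi, Y. G. Kim and C. B. Park, Phys. Rev. Lett. 100 (2008) 171801; A. J. Barr, B. Gripaios and C. G. Lester, arXiv:0711.4008.
7. K. T. Matchev and M. Park, arXiv:0910.1584.
8. P. Konar, K. Kong, K. T. Matchev and M. Park, arXiv:0910.3679.
9. H. An and L.-T. Wang, Phys. Rev. Lett. 115 (2015) 181602; S. Macaluso, M. Park, D. Shih and B. Tweedie, JHEP 03 (2016) 151.
10. P. Jackson, C. Rogan and M. Santoni, arXiv:1607.08307.
11. S. Kawabata, Y. Shimizu, Y. Sumino and H. Yokoya, Phys. Lett. B 710 (2012) 658; K. Agashe, R. Franceschini and D. Kim, Phys. Rev. D 88 (2013) 057701.
12. A. B. Balantekin, A. de Gouvêa and B. Kayser, arXiv:1808.10518; see also G. Moortgat-Pick and H. Fraas, arXiv:hep-ph/0204333.
13. J. L. Powell, Econometrica 54 (1986) 1435.
14. A. A. Serov and A. M. Zubkov, arXiv:1207.3838, following D. Alfers and H. Dinges, Z. Wahrsch. verw. Geb. 65 (1984) 399.
15. C.-K. Li and R.-C. Li, Linear Algebra Appl. 395 (2005) 183.
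16. ATLAS Collaboration, JHEP 02 (2021) 143.
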